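\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{times}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Bistable fronts with discontinuous velocity: the full range of the singular limit and its optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the solutions of a bistable reaction diffusion equation converge to a front with discontinuous velocity whenever the medium varies more slowly than the transition layer, and that this range cannot be enlarged. Ordered nonlinearities, such as the usual cubic, may have merely measurable coefficients. The velocity may change sign and jump across a Lipschitz hypersurface. For positive velocities which are ordered across the hypersurface we also find the optimal rate of convergence, which is $\ep^{2/3}$ for a sharp jump.
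\end{abstract}

\section{Introduction}

A bistable reaction coupled with a weak diffusion quickly divides space into two phases. The thin layer between them then travels with a velocity dictated by the medium, and this velocity jumps if the medium is made of two materials. In this paper we ask when the layer follows the expected discontinuous law, and how closely. We consider, as $\ep\downarrow0$, the problem
\begin{equation}\label{rd}
\left\{\begin{array}{ll}
u^\ep_t-\ep\Delta u^\ep+\ep^{-1}f^\ep(u^\ep,x)=0&\mbox{in }\R^n\times(0,+\infty),\\
u^\ep(x,0)=g(x)&\mbox{in }\R^n,
\end{array}\right.
\end{equation}
where $f^\ep(\cdot,x)$ has stable zeros $\pm1$ and its traveling wave has velocity $c^\ep(x)$. The model case is
\begin{equation}\label{cubic}
f^\ep(q,x)=(2q-c^\ep(x))(q^2-1),\qquad \sup_{\ep,x}|c^\ep(x)|<2.
\end{equation}
If the coefficients are smooth and $c^\ep\to\alpha$, then by Barles-Soner-Souganidis \cite{bss} the limiting front is the zero level set of a viscosity solution of
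\begin{equation}\label{hj}
u_t+\alpha(x)|Du|=0\quad\mbox{in }\R^n\times(0,+\infty).
\end{equation}
De Zan and Soravia \cite[Theorem 3.2]{dzs} extended this result to a velocity $\alpha$ which jumps from $n_1(x)$ to $n_2(x)$ across a smooth hypersurface. They assume $0<\inf n_1$ and $n_1<c^\ep<n_2$, several estimates on the traveling waves, and
\begin{equation}\label{k}
|D_xf^\ep|+|D_xf^\ep_q|\le C\ep^{-k},\qquad |D_x^2f^\ep|\le C\ep^{-2k}
\end{equation}
with $k\le1/2$. Their theorem gives no rate.

We prove convergence for every $k<1$ (Theorem \ref{main}). In dimension $n\ge2$ this is the whole range: the result is false for $k=1$, even if $c^\ep\equiv1$ and the constant in (\ref{k}) is arbitrarily small (Theorem \ref{sharp}). If instead the heterogeneity enters through a monotone parameter, as in (\ref{cubic}), this parameter only needs to be measurable. In both cases the hypersurface may be Lipschitz, $n_1$ and $n_2$ need neither a sign nor an order, and no estimate on the waves is assumed. When $\alpha$ changes sign the front can be pinned on the hypersurface and the level set function can become discontinuous, so we describe the limit by a control formula.

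Our second result is quantitative. Suppose that $0<\inf n_1$ and $n_1\le n_2$, and that $c^\ep$ approximates $\alpha$ up to an error $h_\ep$ in position and in value. For nondegenerate data we locate the transition layer, past any singularity of the front, up to an error of order
\begin{equation}\label{rate}
\ep^{2/3}+\ep^{2-2k}+h_\ep
\end{equation}
(Theorem \ref{mainrate}). The middle term is absent for (\ref{cubic}). If $n\ge2$, each of the three terms is optimal (Theorem \ref{sharp}). Finally, for $k<1$ and uniformly positive velocities, we drop every convergence assumption on $c^\ep$ and show that the fronts converge if and only if the travel times defined by $c^\ep$ do (Theorem \ref{iff}). The second, mean curvature, scaling in \cite{dzs} is not considered here.

The proof in \cite{dzs} uses the geometric approach of Barles-Souganidis \cite{bs} and Barles-Da Lio \cite{bdl}. We work at fixed $\ep$. We show that the velocity of the layer lies between the infimum and the supremum of $c^\ep$ over balls of radius $\delta$, up to an error $(\ep/\delta)^2$. The usual barriers lose $\ep/\delta$, and three constructions remove this loss. A normalization of the traveling waves cancels the first order effect of their change of shape. A lens-shaped body, steered along a taut string, bounds the velocity from below. The defect in Jensen's inequality pays for the curvature of the mollified arrival time, and this bounds the velocity from above.

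Several of our tools are classical. Barriers made of a traveling wave, a distance function and a small constant go back to Fife-McLeod \cite{fm}, Chen \cite{ch} and Evans-Soner-Souganidis \cite{ess}, and the use of the ordinary differential equation to generate the layer is in \cite{ch}. Correctors obtained from the linearized wave operator appear in \cite{dms,ahm}. Perturbing the coefficients and then mollifying is Krylov's device \cite{kr}. Pushing paths along a transversal direction is familiar from state constraints \cite{so}, and taut strings are known in statistics \cite{dk}.

We finally mention some related results. Slowly varying periodic media on the line are studied by Ding-Hamel-Liang \cite{dhl}; see also Ding-Liang-Xu \cite{dlx} for large period expansions, including frozen velocities that change sign. Hamel-Lutscher-Zhang \cite{hlz} study propagation and blocking between two half-lines. For smooth uniformly convex Hamiltonians the optimal vanishing viscosity rate is $\ep|\log\ep|$, see Chaintron-Daudin \cite{cd}, which is much faster than (\ref{rate}). We know of no earlier error estimate for (\ref{rd}) with a discontinuous velocity.

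We write $B(x,r)$ and $B(x,r]$ for open and closed balls. If $a$ is a bounded function, then $a^+=a\vee0$, $a_*$ and $a^*$ are its lower and upper semicontinuous envelopes, and
$$\underline a_r(x)=\inf_{B(x,r)}a,\qquad \overline a_r(x)=\sup_{B(x,r)}a.$$
The half relaxed limits $\liminf_*a^\ep(x)$ and $\limsup^*a^\ep(x)$ are the lower and upper limits of $a^\ep(y)$ as $(\ep,y)\to(0,x)$.

\section{Definitions and basic properties}

Let $\R^n$ be the disjoint union of two open sets $D_1,D_2$ and a Lipschitz hypersurface $\tilde\Gamma$. By this we mean that near each of its points, in suitable orthonormal coordinates, $\tilde\Gamma$ is a Lipschitz graph with $D_1$ below and $D_2$ above. Given bounded, locally Lipschitz functions $n_1,n_2:\R^n\to\R$, we consider a Borel function $\alpha$ such that
\begin{equation}\label{alpha}
\alpha=n_i\mbox{ in }D_i,\qquad n_1\wedge n_2\le\alpha\le n_1\vee n_2\mbox{ on }\tilde\Gamma.
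\end{equation}
The set where the jump can pin the front is
$$\Pi=\{x\in\tilde\Gamma:n_1(x)n_2(x)\le0\}.$$

The initial configuration is a partition of $\R^n$ into two nonempty open sets $\Omega_o^\pm$ and a closed set $\Gamma_o$. We let $d_o$ be the signed distance from $\Gamma_o$, positive in $\Omega^+_o$.

For a bounded Borel function $a$, an \emph{$a$-path} of duration $t$ is a Lipschitz map $\xi:[0,t]\to\R^n$ with $|\dot\xi|\le a^+(\xi)$ a.e. We denote by $\cR_a(x,t)$ the set of the endpoints of such paths starting at $x$, and put
$$u_a(x,t)=\inf\{d_o(y):y\in\cR_a(x,t)\}.$$
This function is nonincreasing in $a$ and in $t$, and it is Lipschitz in $t$ with constant $\sup a^+$. By Fatou's lemma, if the $a_j$ are uniformly bounded,
\begin{equation}\label{closed}
\mbox{a uniform limit of $a_j$-paths is an $a$-path whenever }{\limsup}^*a_j\le a.
\end{equation}

\begin{defin}\label{flow}
For $x\notin\Pi$ and $t\ge0$, the level set function of the flow with normal velocity $-\alpha$ is
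$$u(x,t)=\left\{\begin{array}{ll}
\min\{d_o(y):y\in\cR_{\alpha^*}(x,t)\}&\mbox{if }\alpha(x)\ge0,\\
\max\{d_o(y):y\in\cR_{-\alpha_*}(x,t)\}&\mbox{if }\alpha(x)\le0.
\end{array}\right.$$
\end{defin}

The extrema are attained by (\ref{closed}). If $x\notin\Pi$, then either $\alpha_*(x)>0$, or $\alpha^*(x)<0$, or else $x\notin\tilde\Gamma$ and $\alpha(x)=0$. In the last case both reachable sets equal $\{x\}$ by Gronwall's lemma, so the definition is consistent.

We shall move paths off $\tilde\Gamma$ as follows. Let $\tilde d$ be the signed distance from $\tilde\Gamma$, positive in $D_2$, and fix a ball $B$. Near a point of $\tilde\Gamma$, the derivative of $\tilde d$ in the vertical direction of the graph has a positive lower bound. A partition of unity thus gives $\kappa>0$ and a smooth compactly supported field $X$ with $X\cdot D\tilde d\ge3\kappa$ a.e. near $\tilde\Gamma\cap\overline B$. Hence, for all $y\in B$ and all small $s>0$,
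\begin{equation}\label{push}
\pm\tilde d(y)\ge-\kappa s\quad\Longrightarrow\quad\pm\tilde d(y\pm sX(y))\ge\kappa s.
\end{equation}

\begin{prop}\label{paths}
Let $\alpha_*(x)>0$, $t>0$ and $y\in\cR_{\alpha^*}(x,t)$. Every neighborhood of $y$ is reached from $x$ by an $\alpha_*$-path of duration less than $t$, along which $\alpha_*$ has a positive lower bound.
\end{prop}

\begin{proof}
Let $\xi$ be an $\alpha^*$-path of duration $t$ from $x$ to $y$. We work in a large ball, where $n_1,n_2$ have Lipschitz constant $L$. Put $N=n_1\vee n_2$. Since $\alpha^*\le N$, Gronwall's lemma gives $N\ge N_o:=N(x)e^{-Lt}>0$ along $\xi$.

1. We first make $\alpha^*$ uniformly positive along the path. Fix a small $\theta\in(0,\alpha_*(x))$ and let $J$ be a component of $\{s\in[0,t]:\xi(s)\notin\tilde\Gamma\}$. If $\alpha(\xi)>\theta$ somewhere in $J$, then $\alpha(\xi)\ge\theta e^{-Lt}$ in all of $J$, again by Gronwall's lemma. Otherwise $0\notin J$, so the arc $\xi|_J$ starts on $\tilde\Gamma$, and its length is at most $\theta|J|$. If it also ends on $\tilde\Gamma$, we replace it by an arc in $\tilde\Gamma$ with the same endpoints and speed at most $C\theta$. This is possible because $\tilde\Gamma$ is Lipschitz. It is admissible because $\alpha^*=N\ge N_o/2\ge C\theta$ on the new arc. If it does not end on $\tilde\Gamma$, then $t\in J$ and we let the path rest at the initial point of the arc. We obtain an $\alpha^*$-path, still called $\xi$, with $|\xi(t)-y|\le\theta t$ and $\alpha^*(\xi)\ge\rho$ for some $\rho>0$.

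2. Fix $\sigma\in(0,\rho/4)$. Divide $[0,t]$ into finitely many closed intervals, each marked with a sign so that $\pm(n_2-n_1)(\xi)\ge-\sigma$ on it. On each interval replace $\xi$ by $\xi_s=\xi\pm sX(\xi)$. We claim that, for $s$ small,
$$\alpha_*(\xi_s)\ge\alpha^*(\xi)-2\sigma.$$
Take for instance the sign $+$. If $\xi\in\overline D_2$, then $\xi_s\in D_2$ by (\ref{push}), and $n_2(\xi)\ge N(\xi)-\sigma$. If $\xi\in D_1$, we use $\alpha_*\ge n_1\wedge n_2$ and $(n_1\wedge n_2)(\xi)\ge n_1(\xi)-\sigma$. This proves the claim.

Where two intervals of opposite signs meet we have $n_1\wedge n_2\ge\rho-\sigma$, and $\alpha_*$ is also uniformly positive near $x$. So the pieces can be joined to each other and to $x$ by segments run in total time $O(s)$. After a change of parameter we have an $\alpha_*$-path of duration at most $t(1-2\sigma/\rho)^{-1}+O(s)$, ending within $\theta t+O(s)$ of $y$. We choose $\theta$, $\sigma$ and $s$ small, in this order, and stop the path slightly before time $t$.
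\end{proof}

\begin{rem}\label{same}
If $0<\inf n_1$ and $n_1<n_2$, then $\Pi=\emptyset$ and Proposition \ref{paths} gives $u=u_{\alpha_*}$. By \cite{dzs1}, see also \cite[formula (4.1)]{dzs}, $u_{\alpha_*}$ is the unique viscosity solution of (\ref{hj}) with initial datum $d_o$. Definition \ref{flow} therefore extends the flow used in \cite{dzs}.
\end{rem}

\begin{prop}\label{stab}
Suppose that $0<\inf n_1$ and $n_1\le n_2$. For every compact $Q\subset\R^n\times[0,+\infty)$ there is $C$ such that, if $r>0$ is small and $a$ is a Borel function with $\underline\alpha_r-r\le a\le\overline\alpha_r+r$, then $|u_a-u|\le Cr$ in $Q$.
\end{prop}

\begin{proof}
Put $a_1=\underline\alpha_r-r$ and $a_2=\overline\alpha_r+r$. Both $u$ and $u_a$ lie between $u_{a_2}$ and $u_{a_1}$. Take a ball $B$ containing all the relevant paths and let $\Psi(y)=y+\kappa^{-1}rX(y)$. If $\tilde d(y)\ge-r$, then $B(\Psi(y),r)\subset D_2$ by (\ref{push}). Otherwise $B(y,r)\subset D_1$. Since $n_1\le\alpha\le n_2$, in both cases $a_1(\Psi(y))\ge a_2(y)-Cr$.

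The map $\Psi$ has Lipschitz constant $1+Cr$. So, if $\xi$ is an $a_2$-path from $x$, the path $\Psi\circ\xi$ slowed down by a factor $1+Cr$ is an $a_1$-path. Adding the segment from $x$ to $\Psi(x)$ we find $u_{a_1}(x,t+Cr)\le u_{a_2}(x,t)+Cr$. The Lipschitz continuity in time concludes the proof.
\end{proof}

\section{Asymptotics of reaction-diffusion equations}

Fix $\gamma\in(0,1)$ and a continuous, strictly increasing function $\omega$ on $[0,2]$ with $\omega(0)=0$. Let $\cB$ be the class of the functions $f\in C^2([-2,2])$ such that, for some $m\in(-1,1)$,
\begin{equation}\label{bist}
\begin{array}{c}
\|f\|_{C^2}\le1/\gamma,\qquad f(\pm1)=0,\qquad f'(q)\ge\gamma\ \mbox{ for }|q|\ge1-\gamma,\\[2pt]
\sgn(m-q)f(q)\ge\omega(|q-m|)(1-q^2)\ \mbox{ for }|q|\le1.
\end{array}
\end{equation}
Note that $|m|\le1-\gamma$. We always assume that $g\in C(\R^n;[-1,1])$, that $f^\ep(\cdot,x)\in\cB$ for all $\ep$ and $x$, with middle zero $m^\ep(x)$, and that one of the following conditions holds.
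\begin{description}
\item[(A)] \emph{Slowly varying media.} We have $f^\ep\in C^2([-2,2]\times\R^n)$ and, for some $\eta_\ep\to0$,
$$|D_xf^\ep|+|D_xf^\ep_q|\le\eta_\ep/\ep,\qquad|D^2_xf^\ep|\le(\eta_\ep/\ep)^2.$$
\item[(B)] \emph{Ordered media.} We have $f^\ep(q,x)=F(q,x,\lambda^\ep(x))$, where $\lambda^\ep:\R^n\to[0,1]$ is any Borel function, $F$ is of class $C^2$ with bounded derivatives, $F(\cdot,x,\lambda)\in\cB$, and $F_\lambda\ge0$ for $|q|\le1$. In this case we put $\eta_\ep=0$.
\end{description}
Condition (\ref{k}) with $k<1$ gives (A) with $\eta_\ep=C\ep^{1-k}$. The cubic (\ref{cubic}) satisfies (B) for any Borel $c^\ep$. Problem (\ref{rd}) has a unique solution with values in $[-1,1]$. It is continuous, it belongs to $W^{2,1}_{p,loc}$ for $t>0$ and all finite $p$, and it obeys the comparison principle with bounded strong sub- and supersolutions.

By \cite{fm}, for $f\in\cB$ there is a unique pair $(q,c)$ with
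$$q''+cq'=f(q),\qquad q(\pm\infty)=\pm1,\qquad q(0)=0,$$
and $q'>0$. We write $c^\ep(x)$ for the velocity of $f^\ep(\cdot,x)$. If $\kappa_\pm$ is the positive root of $\kappa^2\mp c\kappa=f'(\pm1)$, then
\begin{equation}\label{tails}
|c|\le C,\qquad|q''|\le Cq',\qquad q'(r)\asymp1-q(r)^2\asymp e^{-\kappa_\pm|r|}\quad\mbox{for }\pm r\ge0,
\end{equation}
where $\asymp$ means that the ratio lies in $[1/C,C]$. These classical estimates are uniform in $\cB$. Indeed the $C^1$ closure of $\cB$ is a compact set of bistable functions bounded in $C^{1,1}$, the pair $(q,c)$ depends continuously on $f$, and the tails lie on invariant manifolds of uniformly hyperbolic saddles. Since $\kappa_\pm\mp c=f'(\pm1)/\kappa_\pm$, both $q'$ and $q'e^{cr}$ are bounded by $Ce^{-|r|/C}$. We also record that, by (\ref{bist}),
\begin{equation}\label{stable}
f'(v)\ge\gamma-C(1-q^2)\qquad\mbox{if }|q|\le1,\ |v-q|\le\gamma/2.
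\end{equation}

\begin{rem}
Condition (\ref{bist}) is a uniform version of the bistability assumed in \cite{dzs}. It takes the place of the comparison functions and of the uniform estimates on the waves that are assumed there. It allows a degenerate middle zero.
\end{rem}

\subsection{The barrier method}

We begin with the linearized operator $Lw=w''+cw'-f'(q)w$. For $p\in\{0,\frac12\}$ we put
$$\|w\|_p=\sup_\R\,(|w|+|w'|+|w''|)/(q')^p.$$

\begin{lem}\label{linear}
Let $p\in\{0,\frac12\}$ and let $h$ be continuous with $|h|\le(q')^p$. There is a unique pair $(w,b)\in C_b^2(\R)\times\R$ with $Lw+bq'=h$ and $w(0)=0$. It satisfies $|b|+\|w\|_p\le C$, and
$$b=\frac1I\int_\R hq'e^{cr}\,dr,\qquad I:=\int_\R(q')^2e^{cr}\,dr.$$
\end{lem}

\begin{proof}
Multiplying the equation by $q'e^{cr}$ and integrating we find $b$. The bounded solutions of $Lw=0$ are the multiples of $q'$, which gives uniqueness. Put
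$$J(s)=\int_{-\infty}^s(h-bq')q'e^{cr}dr=-\int_s^{+\infty}(h-bq')q'e^{cr}dr,\qquad
w(r)=q'(r)\int_0^r\frac{J(s)e^{-cs}}{q'(s)^2}\,ds.$$
Since $Lq'=0$, $w$ solves the problem. By (\ref{tails}) we have $|J(s)|\le Cq'(s)^{1+p}e^{cs}$, so the last integral is at most $Cq'(r)^{p-1}$ in modulus. This bounds $w$ and $w'$, and the equation bounds $w''$.
\end{proof}

By density, $w$ vanishes at infinity if $h$ does. We can thus apply the implicit function theorem to the wave equation, in spaces of functions vanishing at infinity. If $f$ is of class $C^2$ in $q$ and some parameters, then $(q,c)\in C^2_b(\R)\times\R$ is a $C^2$ function of the parameters. Denoting a derivative by a dot, we have
\begin{equation}\label{dot}
L\dot q+\dot c\,q'=\dot f(q),\qquad \dot c=\frac1I\int_\R\dot f(q)q'e^{cr}\,dr.
\end{equation}

We now fix $\rho>0$ and a small parameter $\mu$ with
\begin{equation}\label{mu}
\mu\ge\eta_\ep\vee\ep^{1/3},\qquad\mbox{and we put }R=1/\mu.
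\end{equation}
In the rest of this subsection we use the \emph{stretched variables} $(x/\ep,t/\ep)$, still called $(x,t)$, and omit the index $\ep$. The solution becomes a function $\hat u$ with
$$\cN[\hat u]:=\hat u_t-\Delta\hat u+f(\hat u,x)=0.$$
Constants may depend on $n,\gamma,\omega,\rho,F$, but not on $\ep,\mu,g$. We fix $\phi\in C^\infty_c(B(0,1))$ with $\int\phi^2=1$ and put $\phi_R(x)=R^{-n/2}\phi(x/R)$. In case (A) we have
\begin{equation}\label{slow}
|D_xf|+|D_xf_q|\le C\mu,\qquad|D^2_xf|\le C\mu^2.
\end{equation}
The last assertion of the next lemma says that, at first order, a change in the shape of the wave has no effect where the velocity is constant.

\begin{lem}\label{profile}
Assume (\ref{slow}). There are uniformly bounded translates $q(\cdot,x)$ of the waves of $f(\cdot,x)$ such that
\begin{equation}\label{qest}
|Dc|\le C\mu,\qquad |D_xq|+|D_xq_r|\le C\mu\sqrt{q_r},\qquad|D^2c|+|D_x^2q|+|D^2_xq_r|\le C\mu^2,
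\end{equation}
and $\R^n$-valued functions $\chi(r,x)$, $b(x)$ such that
\begin{equation}\label{corr}
L\chi+bq_r=-2D_xq_r,\qquad|b|+\|\chi\|_{1/2}\le C\mu,\qquad\|\chi(\cdot,x)-\chi(\cdot,y)\|_0\le C\mu^2|x-y|.
\end{equation}
Moreover $|b|\le C|Dc|$ in $\{c>\rho/2\}$.
\end{lem}

\begin{proof}
Start with the normalization $q(0,x)=0$. Since $D_xf(\pm1,x)=0$, we have $|D_xf(q,x)|\le C\mu(1-q^2)$. So (\ref{dot}) and Lemma \ref{linear} give $|Dc|+\|D_xq\|_{1/2}\le C\mu$. A second differentiation yields
$$L\partial_{ij}q+\partial_{ij}c\,q_r=f_{qq}\partial_iq\,\partial_jq+f_{qx_i}\partial_jq+f_{qx_j}\partial_iq+f_{x_ix_j}-\partial_ic\,\partial_jq_r-\partial_jc\,\partial_iq_r,$$
whence $|D^2c|+\|D_x^2q\|_0\le C\mu^2$. For $j=1,2$, the $x$-derivatives of order $j$ of $q_r^2e^{cr}$ are then bounded by $C\mu^j(1+r^2)q_re^{cr}$. Thus $I\asymp1$ and $|D^jI|\le C\mu^j$.

Let $\psi$ be a smooth function with $\psi(c)=1/c$ for $c\ge\rho/2$. We replace $q(r,x)$ by $q(r+s(x),x)$, where $s=\psi(c)\log I$. As $|D^js|\le C\mu^j$ for $j=0,1,2$, we obtain (\ref{qest}), while (\ref{tails}) and Lemma \ref{linear} remain valid. The translation multiplies $I$ by $e^{-cs}$, so now $I\equiv1$ in $\{c>\rho/2\}$.

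Define $(\chi,b)$ by Lemma \ref{linear} with $p=\frac12$. The Lipschitz estimate follows by subtracting the equations at $x$ and $y$ and using (\ref{slow}), (\ref{qest}) and the same lemma with $p=0$. In $\{c>\rho/2\}$, differentiating $I\equiv1$ we get
$$b=-2\int_\R D_xq_r\,q_re^{cr}dr=Dc\int_\R rq_r^2e^{cr}dr,$$
which proves the last assertion.
\end{proof}

We say that a continuous function $z$ on $\R^n\times[t_o,+\infty)$ is a \emph{$\Lambda$-phase} if, in $\{|z|<3R\}$, both $z$ and $Dz$ are locally Lipschitz and
$$|z_t|+|Dz|\le\Lambda,\qquad|Dz_t|+|D^2z|\le\Lambda\mu.$$

\begin{prop}\label{barrier}
There is a constant $C_o$, and for every $\Lambda$ there are $K,\mu_1>0$, such that the following holds if $\mu\le\mu_1$. Let $z$ be a $\Lambda$-phase and put
$$G=C_o\big|1-|Dz|^2\big|+\mu^2(K-\Lambda z^2).$$
\begin{description}
\item[(i)] Suppose that $\underline c_{3R}\ge\rho$ and $z_t-\Delta z+\underline c_{3R}\ge G$ a.e. in $\{|z|\le R\}$. If $\hat u(\cdot,t_o)\le-1+\mu^2$ in $\{z(\cdot,t_o)<R\}$, then $\hat u\le-1+K\mu^2$ in $\{z\le-R\}$.
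\item[(ii)] Suppose that $z_t-\Delta z+(\overline c_{3R}\vee\rho)\le-G$ a.e. in $\{|z|\le R\}$. If $\hat u(\cdot,t_o)\ge1-\mu^2$ in $\{z(\cdot,t_o)>-R\}$, then $\hat u\ge1-K\mu^2$ in $\{z\ge R\}$.
\end{description}
\end{prop}

\begin{proof}
We take $C_o=1+2\sup_{\cB}\sup_\R|q''|/q'$ and begin with (i). The constants below may depend on $\Lambda$ but not on $K$.

1. There is $\tilde f$, with $\tilde f(\cdot,x)\in\cB$, which satisfies (\ref{slow}) and
$$\tilde f\le f\ \mbox{ for }|q|\le1,\qquad\tilde c\ge\underline c_{2R}-C\mu^2,$$
where $\tilde c$ is its velocity. In case (A) take $\tilde f=f$. In case (B) replace $\lambda$ by $\tilde\lambda=\underline\lambda_R*\phi_R^2$, so that $\underline\lambda_{2R}\le\tilde\lambda\le\lambda$ and $|D^j\tilde\lambda|\le C\mu^j$ for $j=1,2$. By (\ref{dot}) the velocity of $F$ is continuous and nondecreasing in $\lambda$. It is also Lipschitz in the stretched variable $x$, with constant $C\ep\le C\mu^3$. This gives the bound on $\tilde c$.

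From now on $\cN,L,q,\chi,b$ refer to $\tilde f$, so that $\cN[\hat u]\le0$. For $0<s<R$, Taylor's formula gives
$$\tilde c(x)-s|D\tilde c(x)|\ge\inf_{B(x,R)}\tilde c-Cs^2\mu^2.$$
In $\{|z|\le R\}$ we have $\tilde c>\rho/2$, hence $2|b||Dz|\le s|D\tilde c|$ for a constant $s$. Therefore
\begin{equation}\label{absorb}
\tilde c-2|b||Dz|\ge\underline c_{3R}-C\mu^2\quad\mbox{a.e. in }\{|z|\le R\}.
\end{equation}

2. Let $\zeta$ be smooth, odd and nondecreasing, equal to the identity on $[-1,1]$ and constant on $[2,+\infty)$. Then $Z=R\zeta(z/R)$ is globally $C$-Lipschitz, and $DZ$ is $C\mu$-Lipschitz in $(x,t)$. We extend $Z$ to $t<t_o$, constant in time. By (\ref{corr}), the map $(x,t)\mapsto\chi(\cdot,x)\cdot DZ(x,t)$ is $C\mu^2$-Lipschitz for the norm $\|\cdot\|_0$. Let $W(r,x,t)$ be its mollification in $(x,t)$ at scale one. Then
$$\|W-\chi\cdot DZ\|_0+\|W_t\|_0+\|D_xW\|_0+\|D^2_xW\|_0\le C\mu^2,$$
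and consequently
\begin{equation}\label{W}
|W|+|W_r|+|W_{rr}|\le C\mu\sqrt{q_r}+C\mu^2\le\min\{q_r/2,\,1-|q|\}+C\mu^2.
\end{equation}
We define $V(x,t)=q(Z,x)+W(Z,x,t)$. The equations of $q$ and $\chi$ give
$$\tilde f(V,x)=(q_{rr}+W_{rr})+\tilde c\,(q_r+W_r)+(2D_xq_r+bq_r)\cdot DZ+O(\mu^2),$$
while
$$V_t-\Delta V=(q_r+W_r)(Z_t-\Delta Z)-(q_{rr}+W_{rr})|DZ|^2-2D_xq_r\cdot DZ+O(\mu^2).$$
We add these identities and use (\ref{W}) to get
$$\cN[V]=q_r\Big[\vartheta_1(Z_t-\Delta Z+\tilde c)+\vartheta_2(1-|DZ|^2)+b\cdot DZ\Big]+O(\mu^2),$$
where $\frac12\le\vartheta_1\le\frac32$ and $|\vartheta_2|\le C_o/2$.

3. In $\{|z|\le R\}$ we have $Z=z$. By the assumption and (\ref{absorb}), the bracket is there at least $K\mu^2/2-C\mu^2(1+z^2)$. Since $(1+r^2)q_r$ is bounded,
$$\cN[V]\ge\mu^2(Kq_r/2-C').$$
In $\{|z|>R\}$ the bracket is bounded and $q_r\le Ce^{-R/C}$, so the same inequality holds once $\mu$ is small depending on $K$. By (\ref{stable}) and (\ref{tails}), for a constant $C''$ and $\mu$ small,
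$$\cN[V+C''\mu^2]\ge\mu^2\big(Kq_r/2-C'+C''(\gamma-Cq_r)\big).$$
This is nonnegative if we choose first $C''$ and then $K$ large.

By (\ref{W}) we have $V\ge-1-C\mu^2$ everywhere and $|V-\sgn z|\le C\mu^2$ in $\{|z|\ge R\}$. So, for $C''$ large, $\hat u\le V+C''\mu^2$ at time $t_o$. The comparison principle extends this inequality to $t\ge t_o$, and (i) follows.

4. For (ii) we take in the same way $\tilde f\ge f$ with $\tilde c\le\overline c_{2R}+C\mu^2$. In place of (\ref{absorb}) we have
$$\tilde c+2|b||Dz|\le(\overline c_{3R}\vee\rho)+C\mu^2.$$
This follows from Taylor's formula where $\tilde c>\rho/2$, and from $|b|\le C\mu$ elsewhere. The computation above then shows that $V-C''\mu^2$ is a subsolution lying below $\hat u$.
\end{proof}

\subsection{The asymptotic problem}

We return to the original variables and set
$$\Omega^+_o=\{g>{\limsup}^*m^\ep\},\qquad\Omega^-_o=\{g<{\liminf}_*m^\ep\},\qquad\Gamma_o=\R^n\setminus(\Omega_o^+\cup\Omega_o^-).$$
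The sets $\Omega_o^\pm$ are open, and we suppose that they are nonempty. Let $u$ be as in Definition \ref{flow}.

\begin{thm}\label{main}
Assume (\ref{alpha}), (\ref{bist}), either (A) or (B), and
\begin{equation}\label{conv}
\alpha_*\le{\liminf}_*c^\ep\le{\limsup}^*c^\ep\le\alpha^*.
\end{equation}
Then, as $\ep\to0$,
$$u^\ep(x,t)\longrightarrow\left\{\begin{array}{rl}
1&\mbox{in }\{x\notin\Pi,\ t>0,\ u(x,t)>0\},\\
-1&\mbox{in }\{x\notin\Pi,\ t>0,\ u(x,t)<0\},
\end{array}\right.$$
uniformly on compact subsets.
\end{thm}

\begin{thm}\label{mainrate}
Suppose in addition that $0<\inf n_1$, $n_1\le n_2$, $\omega(s)=\gamma s$, and that for some positive $h_\ep\to0$
$$\underline\alpha_{h_\ep}-h_\ep\le c^\ep\le\overline\alpha_{h_\ep}+h_\ep.$$
Put $E_\ep=\ep^{2/3}+\eta_\ep^2+h_\ep$. Let $g$ be Lipschitz and transversal to $m^\ep$, in the sense that
\begin{equation}\label{transv}
\pm(g-m^\ep)\ge\gamma(|d_o|\wedge1)\quad\mbox{in }\{\pm d_o\ge E_\ep/\gamma\}.
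\end{equation}
Then for every compact $Q\subset\R^n\times[0,+\infty)$ there is $C$ such that, for $\ep$ small,
$$|u^\ep-\sgn u|\le CE_\ep\quad\mbox{in }Q\cap\{t\ge CE_\ep,\ |u|\ge CE_\ep\}.$$
\end{thm}

\begin{rem}
Condition (\ref{conv}) holds if $n_1\le c^\ep\le n_2$ and $c^\ep\to\alpha$ locally uniformly off $\tilde\Gamma$, as is assumed in \cite{dzs}; see also Remark \ref{same}. The set $\Pi$ has to be excluded. For instance, if $n_1<0<n_2$, $\Omega^+_o=D_1$ and $\Omega_o^-=D_2$, the limit jumps across $\tilde\Gamma$ at all times. For the cubic with the sharp jump $c^\ep=\alpha$ we can take $h_\ep=\ep$, and $E_\ep$ is of order $\ep^{2/3}$.
\end{rem}

Both theorems come from the next estimate, which holds for all times and makes no reference to $\alpha$. We write $c=c^\ep$ and $m=m^\ep$. By (\ref{bist}) we have $\omega(s)\le Cs$, so we can define $\theta_\mu>0$ by $\int_{\theta_\mu}^2ds/\omega(s)=1/\mu$. Clearly $\theta_\mu\to0$ as $\mu\to0$.

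\begin{prop}\label{key}
Assume (\ref{bist}) and either (A) or (B), and let $\rho>0$. There are $C_*,C,\mu_o>0$ with the following property. Let $\eta_\ep\vee\ep^{1/3}\le\mu\le\mu_o$, and put
$$\delta=C_*\ep/\mu,\qquad A^-=\{\overline g_\delta\le\underline m_\delta-\theta_\mu\},\qquad A^+=\{\underline g_\delta\ge\overline m_\delta+\theta_\mu\}.$$
\begin{description}
\item[(i)] If $x$ is joined to $A^-$ by a $\underline c_\delta$-path of duration $\tau$ along which $\underline c_\delta\ge\rho$, then $u^\ep(x,t)\le-1+C\mu^2$ for all $t\ge\tau+C\mu^2(1+\tau)$.
\item[(ii)] If $t\ge C\mu^2$ and $\cR_{\overline c_\delta\vee\rho}\big(x,t+C\mu^2(1+t)\big)\subset A^+$, then $u^\ep(x,t)\ge1-C\mu^2$.
\end{description}
\end{prop}

\begin{proof}
We use the stretched variables. A stretched time $CR$ corresponds to the original time $C\ep/\mu\le C\mu^2$.

\emph{First step: initialization.}

\begin{lem}\label{gen}
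Let $\theta,\beta\in(0,\frac12)$. There are $t_o,\ell\le C\big(\int_\theta^2ds/\omega(s)+|\log\beta|\big)$ such that $\hat u(x,t_o)\le-1+\beta$ if $\overline g_\ell(x)\le\underline m_\ell(x)-\theta$, and $\hat u(x,t_o)\ge1-\beta$ if $\underline g_\ell(x)\ge\overline m_\ell(x)+\theta$.
\end{lem}

\begin{proof}
By symmetry we only prove the first assertion, with $x=0$. Put $m_o=\underline m_\ell(0)$ and solve
$$\dot Y=-\gamma\,\omega(m_o-Y)(1+Y),\qquad Y(0)=m_o-\theta\ge-1.$$
We have $1+Y\le\gamma/2$ after a time $C\int_\theta^2ds/\omega(s)$. From then on $m_o-Y\ge\gamma/2$ and $1+Y$ decays exponentially. So $Y(t_o)\le-1+\beta/2$ for some $t_o$ as in the statement, independent of $m_o$. By (\ref{bist}), $-\dot Y\le f(Y,y)$ for $y\in B(0,\ell)$. Hence $w=\hat u-Y$ satisfies $w_t-\Delta w\le|w|/\gamma$ and $w(\cdot,0)\le0$ in this ball, and $w\le2$ on its boundary. By comparison,
$$w(y,t)\le4e^{(1+1/\gamma)t-\ell/\sqrt n}\sum_{i=1}^n\cosh y_i.$$
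Thus $w(0,t_o)\le\beta/2$ for $\ell=C(t_o+|\log\beta|)$.
\end{proof}

We apply the lemma with $\theta=\theta_\mu$ and $\beta=\mu^2$, so that $t_o,\ell\le C_1R$.

\emph{Second step: invasion.} We prove (i) by moving a convex body along the path.

1. For a unit vector $e$ and $0<s\le1$ let $H_s(\nu)=\big(|\nu|^2-(1-s^2)(\nu\cdot e)^2\big)^{1/2}$. Put $M=4n/\rho$, and let $\cK(e)$ be the convex body with support function $MH$, where
$$H(\nu)=|\nu|+2\int_\mu^1s^{-2}H_s(\nu)\,ds.$$
These bodies are rotations of one another, $\cK(-e)=\cK(e)$, and $0\in\cK(e)\subset B(0,2MR]$. For orthonormal vectors $\nu,\xi$ we have
$$D^2H_s(\nu)\xi\cdot\xi=\frac{1-(1-s^2)\big((\nu\cdot e)^2+(\xi\cdot e)^2\big)}{H_s(\nu)^3}\ge\frac{s^2}{H_s(\nu)^3}.$$
Moreover $H_\mu(\nu)\ge\mu$, and $H_s(\nu)\le H_\mu(\nu)+s-\mu$ for $s\ge\mu$. Therefore
$$D^2H(\nu)\xi\cdot\xi\ge1+2\int_\mu^1\frac{ds}{(H_\mu(\nu)+s-\mu)^3}\ge\frac1{H_\mu(\nu)^2}.$$
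So the principal radii $\varrho_i$ of $\partial\cK(e)$ at the point with normal $\nu$ are at least $M/H_\mu(\nu)^2$. Outside the body, the Hessian of $d=\dist(\cdot,\cK(e))$ has eigenvalues $0$ and $1/(\varrho_i+d)$. Hence
\begin{equation}\label{lens}
|Dd|=1,\qquad|D^2d|\le\frac Cd,\qquad\Delta d\le\frac\rho4\min\big\{1,\,1-(e\cdot Dd)^2+\mu^2\big\}.
\end{equation}

2. We move the body rigidly, $\cK_t=y(t)+\cK(e(t))$, and put $z=\dist(x,\cK_t)-4R$. Suppose that $c\ge a\ge\rho$ in $B_t=B(y(t),(2M+8)R)$, so that $\underline c_{3R}\ge a$ where $|z(\cdot,t)|\le R$. We allow two kinds of motion.
\begin{description}
\item[Slow motion:] any rigid motion whose velocity field has modulus at most $\rho/4$ in $B_t$.
\item[Fast motion:] the translation with velocity $ve$, where $v=(1-K'\mu^2)a\ge\rho/2$.
\end{description}
In a slow motion the angular velocity is $O(\mu)$. So by (\ref{lens}) any finite succession of these motions makes $z$ a $\Lambda$-phase, with $\Lambda$ independent of $K'$. Let $K$ be given by Proposition \ref{barrier} and take $K'=1+K/\rho$. In a slow motion $z_t-\Delta z+a\ge\rho/2\ge K\mu^2$. In a fast motion, with $\sigma=|e\cdot Dz|$,
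$$z_t-\Delta z+a\ge(a-v)+v(1-\sigma)-\frac\rho4(1-\sigma^2+\mu^2)\ge\rho K'\mu^2-\frac\rho4\mu^2\ge K\mu^2.$$
The differential inequality of Proposition \ref{barrier}(i) thus holds in both cases.

A slow rotation turns $\cK(e)$ into $\cK(e')$ in time at most $C_2R|e-e'|$; no rotation is needed if $n=1$. We now fix
$$r=R\max\Big\{2M+8,\ C_1,\ C_2\sup_\cB|c|\Big\},\qquad\delta=8r,$$
which determines $C_*$.

3. Let the path in (i) start at $x_0\in A^-$. Let $x_{i+1}$ be its first point after $x_i$ at distance $3r$ from $x_i$. This process ends at some $x_N$ with $|x-x_N|<3r$. Put $a_i=\underline c_{5r}(x_i)\ge\rho$. Between $x_i$ and $x_{i+1}$ the path has $\underline c_\delta\le a_i$, so
$$\sum_{i=0}^{N-1}\frac{|x_{i+1}-x_i|}{a_i}\le\tau.$$
This polygon may turn too much, so we pull it taut. Let $(y_i)$ minimize $\sum|y_{i+1}-y_i|/a_i$ under the constraints $y_0=x_0$, $y_N=x_N$ and $y_i\in B(x_i,r]$. Consecutive points $y_i$ are distinct. Let $e_i$ be the unit direction of $y_{i+1}-y_i$, and let $p_i=e_i/a_i$. For $0<i<N$, minimality gives $(p_{i-1}-p_i)\cdot(y-y_i)\ge0$ for all $y\in B(x_i,r]$, that is
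$$(p_{i-1}-p_i)\cdot(x_i-y_i)\ge r|p_i-p_{i-1}|.$$
Summing by parts we obtain
\begin{equation}\label{taut}
\tau\ge\sum_{i=0}^{N-1}p_i\cdot(x_{i+1}-x_i)\ge\sum_{i=0}^{N-1}\frac{|y_{i+1}-y_i|}{a_i}+r\sum_{i=1}^{N-1}|p_i-p_{i-1}|.
\end{equation}

4. Starting at time $t_o$, we move the body fast along each segment $[y_i,y_{i+1}]$, with $e=e_i$ and $a=a_i$. This is allowed because $B_t\subset B(x_i,5r)$. At each vertex we rotate it slowly. Since $|e_i-e_{i-1}|\le(a_i\vee a_{i-1})|p_i-p_{i-1}|$, the rotation takes at most the time $r|p_i-p_{i-1}|$. Finally we translate the body slowly from $x_N$ to $x$ and leave it there. By (\ref{taut}) it arrives no later than
$$t_o+(1-K'\mu^2)^{-1}\tau+12r/\rho\le(1+C\mu^2)\tau+CR.$$
The set $\{z(\cdot,t_o)<R\}$ lies in $B(x_0,r)$, where $\hat u(\cdot,t_o)\le-1+\mu^2$ by Lemma \ref{gen}. Proposition \ref{barrier}(i) gives $\hat u(\cdot,t)\le-1+K\mu^2$ on $\cK_t$, and (i) is proved.

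\emph{Third step: persistence.} We prove (ii). Let $T(x)$ be the infimum of the durations of the $(\overline c_\delta\vee\rho)$-paths from $x$ to $\R^n\setminus A^+$. We truncate $T$ at an arbitrarily large level, so that it is finite. Put $a(x)=\overline c_{3R}(x)\vee\rho$. Since $\delta\ge4R$, we have $|DT|\le1/a(x)$ a.e. in $B(x,R)$. Define
$$S=T*\phi_R^2,\qquad p=DS,\qquad\sigma=1-a|p|\in[0,1].$$
Then $|S-T|\le R/\rho$ and $|D^3S|\le C\mu^2$. Moreover
$$\int\phi_R^2(x-y)|DT(y)-p(x)|^2dy\le a(x)^{-2}-|p(x)|^2\le C\sigma(x).$$
As $D^2S(x)=2\int(\phi_RD\phi_R)(x-y)\otimes(DT(y)-p(x))\,dy$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{jensen}
|D^2S|\le C\mu\sqrt\sigma.
\end{equation}

Let $1/s_o=C_o+2\rho+\sup_\cB|c|$. Choose a smooth function $\Theta$ on $[0,+\infty)$, constant near $0$, with $\Theta(s)=1/s$ for $s\ge s_o$ and $1/s_o\le\Theta(s)\le1/s$ for $s\le s_o$. Put $v(x)=\Theta(|p(x)|)$. Then
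$$\rho\le v\le C,\qquad v|p|\le1,\qquad|Dv|\le C\mu\sqrt\sigma,\qquad|D^2v|\le C\mu^2.$$
We also have
\begin{equation}\label{gain}
v-a\ge\rho\sigma+C_o(1-v^2|p|^2).
\end{equation}
Indeed, if $|p|\ge s_o$ then $v|p|=1$ and $v-a=\sigma/|p|\ge\rho\sigma$, while otherwise $v-a\ge C_o+\rho$.

For $\kappa\in[0,1]$ we define
$$z(x,t)=v(x)\big(S(x)-(1+\kappa)t-2R/\rho\big),$$
so that $z_t=-(1+\kappa)v$ and $Dz=vp+zDv/v$. By (\ref{jensen}), in $\{|z|<3R\}$,
$$|D^2z|+|\Delta z|+C_o\big||Dz|^2-v^2|p|^2\big|\le C\mu\sqrt\sigma(1+|z|)+C\mu^2|z|\le\rho\sigma+C_3\mu^2(1+z^2),$$
and also $|D^2z|\le C\mu\sqrt\sigma+C\mu^2|z|\le C\mu$. Thus $z$ is a $\Lambda$-phase for some $\Lambda\ge C_3$ independent of $\kappa$. Using (\ref{gain}) we find
$$z_t-\Delta z+a+C_o\big|1-|Dz|^2\big|\le-\kappa\rho+C_3\mu^2(1+z^2).$$
Let $K$ correspond to this $\Lambda$ in Proposition \ref{barrier}, and take $\kappa=(K+C_3)\mu^2/\rho$. The differential inequality in part (ii) of that proposition then holds.

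If $z(x,t_o)>-R$, then $S(x)>R/\rho$, so $T(x)>0$ and $x\in A^+$. Lemma \ref{gen} then gives $\hat u(x,t_o)\ge1-\mu^2$. We conclude that $\hat u(x,t)\ge1-K\mu^2$ wherever $t\ge t_o$ and $z\ge R$. The latter holds if $T(x)\ge(1+\kappa)t+4R/\rho$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu=\eta_\ep\vee\ep^{1/3}$. For fixed $\rho$, the numbers $\mu,\delta,\theta_\mu$ tend to $0$. So every compact subset of $\Omega_o^\pm$ lies in $A^\pm$ for $\ep$ small. Let $(x_\ep,t_\ep)\to(x,t)$ with $t>0$.

We first claim that $u^\ep(x_\ep,t_\ep)\to1$ if $u_{\alpha^*}(x,t)>0$. Suppose not, and fix $\rho>0$. Along a sequence, Proposition \ref{key}(ii) provides $(\overline c_\delta\vee\rho)$-paths of duration $t+o(1)$ from $x_\ep$ to points outside $A^+$. By Ascoli's theorem, (\ref{closed}) and (\ref{conv}), there is an $(\alpha^*\vee\rho)$-path of duration $t$ from $x$ to a point outside $\Omega_o^+$. Letting $\rho\to0$ and using (\ref{closed}) again, we get $u_{\alpha^*}(x,t)\le0$, a contradiction.

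Next we claim that $u^\ep(x_\ep,t_\ep)\to-1$ if $\alpha_*(x)>0$ and $u_{\alpha^*}(x,t)<0$. By Proposition \ref{paths} there are $\rho>0$ and a curve from $\Omega_o^-$ to $x$ on which $\alpha_*\ge2\rho$ and $\int ds/\alpha_*<t$, where $s$ is the arc length. By (\ref{conv}), for $\ep$ small $\underline c_\delta\ge\rho$ in a fixed neighborhood of the curve. Fatou's lemma then gives $\limsup_{\ep\to0}\int ds/\underline c_\delta<t$. We add the segment from $x$ to $x_\ep$ and apply Proposition \ref{key}(i).

The function $-u^\ep$ solves a problem of the same kind, with nonlinearity $-f^\ep(-q,x)$ and velocity $-c^\ep$. The two claims, applied to $u^\ep$ and to $-u^\ep$, cover the three cases listed after Definition \ref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainrate}]
Take $\mu=\eta_\ep\vee\ep^{1/3}$ and $\rho=\frac12\inf n_1$. For $\ep$ small we have $c^\ep\ge\rho$, $\theta_\mu=2e^{-\gamma/\mu}\le\mu^2\le E_\ep$ and $\delta\le C_*E_\ep$. By (\ref{transv}) and the Lipschitz continuity of $g$, there is $C'$ such that $\{\pm d_o\ge C'E_\ep\}\subset A^\pm$. Proposition \ref{stab} with $r=\delta+h_\ep$ gives, for $a=\underline c_\delta$ and for $a=\overline c_\delta$,
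$$|u_a(x,t')-u(x,t)|\le C(E_\ep+|t'-t|),\qquad(x,t)\in Q,\ t'\ge0.$$
On $Q$ the corrections to the time in Proposition \ref{key} are at most $C''E_\ep$. Let $t$ and $|u(x,t)|$ be larger than a suitable multiple of $E_\ep$. If $u(x,t)<0$, then $u_{\underline c_\delta}(x,t-C''E_\ep)<-C'E_\ep$ and Proposition \ref{key}(i) applies. If $u(x,t)>0$, then $u_{\overline c_\delta}(x,t+C''E_\ep)>C'E_\ep$ and Proposition \ref{key}(ii) applies.
\end{proof}

\section{Optimality of the rate and of the range}

In this section we show that none of the three terms of $E_\ep$ can be improved, and that $k=1$ cannot be allowed in (\ref{k}). We take $n\ge2$ and $g(x)=\min\{|x|/2,1\}$, and denote by $\mathbf e_1,\mathbf e_2$ the first two coordinate vectors.

\begin{thm}\label{sharp}
In each of the following cases the assumptions of Theorem \ref{mainrate} hold, and there are $\kappa>0$ and bounded points $x_\ep$ such that
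$$u(x_\ep,1)\le-\kappa E_\ep,\qquad u^\ep(x_\ep,1)\to1.$$
\begin{description}
\item[(i)] $f^\ep$ is the cubic with $c^\ep=\alpha$, where $\alpha=\frac14$ for $x_2<0$ and $\alpha=1-\frac12\tanh x_2$ for $x_2\ge0$, and $h_\ep=\ep$.
\item[(ii)] $f^\ep$ is the cubic with $c^\ep\equiv1-h_\ep$ and $\alpha\equiv1$, for any given $h_\ep\to0$ with $h_\ep\ge\ep^{2/3}$.
\item[(iii)] $c^\ep\equiv\alpha\equiv1$, $h_\ep=\ep$, and $f^\ep$ is a suitable family satisfying (A), for any given $\eta_\ep\to0$ with $\eta_\ep\ge\ep^{1/3}$.
\end{description}
If in (iii) $\eta_\ep$ is instead any sufficiently small positive constant, then the conclusion of Theorem \ref{main} is false.
\end{thm}

\begin{proof}
Put $l=\ep|\log\ep|$. In all cases we shall have $m^\ep\le1/2$. Lemma \ref{gen} with $\theta=\beta=\ep$ then shows that, at some time $O(l)$, $u^\ep\ge1-\ep$ outside a ball $B_\ep=B(0,1+Cl)$.

Let $V$ be a subsolution of (\ref{rd}) with values in $(-1,1)$, which depends only on $x_1-vt$ and $x_2$ for some $v>0$. Suppose that $\ep V_{x_1}\ge(1-V^2)/C$ and that $V(\cdot,0)\le-1+\ep$ in $B_\ep$. By (\ref{stable}), $V(x-C'\ep t\mathbf e_1,t)-\ep$ is again a subsolution if $C'$ is large. Hence
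\begin{equation}\label{below}
u^\ep(x,t)\ge V(x-C'\ep t\mathbf e_1,t)-\ep\qquad\mbox{for }t\ge Cl.
\end{equation}

(i) Along each open ray from the origin $\alpha$ is continuous and nonincreasing. So $g-\alpha/2$ increases at rate at least $1/2$ up to $|x|=2$, and it vanishes at a point of $\Gamma_o\cap B(0,1]$. This gives (\ref{transv}). Put
$$\delta=\ep^{2/3},\qquad s=x_2/\delta,\qquad w(x_2)=\frac\ep6\sqrt{1+s^2}.$$
We have $\alpha\le1-\frac13(|x_2|\wedge1)$ and $\ep^2/\delta^2=\delta$. Therefore
\begin{align*}
\alpha+2(w')^2-\ep w''&\le1-\frac\delta3(|s|\wedge1)+\frac\delta{18}\,\frac{s^2}{1+s^2}-\frac\delta6(1+s^2)^{-3/2}\\
&\le1-\frac\delta6\Big[(|s|\wedge1)+(1+s^2)^{-3/2}\Big]\le1-\frac\delta6.
\end{align*}
Let $V=\tanh(z/\ep)$, where
$$z=x_1+w(x_2)-(1-\delta/6)t-1-\delta/72-C''l.$$
Then
$$\ep V_t-\ep^2\Delta V+f^\ep(V,x)=(1-V^2)\big[z_t-\ep w''+2V(w')^2+\alpha\big]\le0.$$
Since $x_1+w(x_2)\le(1+\delta/72)|x|+\ep$, we have $z(\cdot,0)\le-l$ in $B_\ep$ if $C''$ is large. So (\ref{below}) holds. At $x_\ep=(2-\delta/8)\mathbf e_1$ we have $z(x_\ep,1)\ge\delta/36-C''l$, and thus $u^\ep(x_\ep,1)\to1$.

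On the other hand, an $\alpha^*$-path from $x_\ep$ can run along the $x_1$-axis with speed one up to $(1-\delta/16)\mathbf e_1$. In the remaining time $\delta/16$ it can reach $y=(1-\delta/16)\mathbf e_1+(\delta/64)\mathbf e_2$. Since
$$B(y,\delta/64)\subset\{x_2>0,\ |x|+x_2<1\}\subset\Omega_o^-,$$
we get $u(x_\ep,1)\le-\delta/64$.

(ii) Here $m^\ep=\frac12+O(E_\ep)$. Hence $d_o=|x|-1$, (\ref{transv}) holds, and $u(x,1)=|x|-2$ for $|x|\ge1$. We apply (\ref{below}) with $V=\tanh\big((x_1-(1-h_\ep)t-1-C''l)/\ep\big)$ and take $x_\ep=(2-h_\ep/2)\mathbf e_1$.

(iii) Choose linearly independent $\varphi_1,\varphi_2\in C^\infty_c(-2,-1)$ with $\int\varphi_i(r)e^r\cosh^{-2}r\,dr=0$. For a small fixed $a>0$ put
$$\varphi(r,y)=\varphi_1(r)\cos y+\varphi_2(r)\sin y,\qquad U(r,y)=\tanh r+a\varphi(r,y).$$
Then $U(\cdot,y)$ is a diffeomorphism onto $(-1,1)$ and $U_r\asymp1-U^2$. For $(\sigma,v)$ near $(0,1)$ we define $\Phi$ by
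$$\Phi(U(r,y);y,\sigma,v)=U_{rr}+vU_r+\sigma U_{yy}.$$
This function equals $(2q-v)(q^2-1)$ for $q\notin[-\tanh2,-\tanh1]$, and we extend it to $[-2,2]$ by this formula. On that interval it is positive if $a$ is small. So it belongs to a fixed class $\cB$ with $\omega(s)=\gamma s$, and its middle zero is $v/2$.

Its velocity $c(y,\sigma,v)$ satisfies $c(y,0,v)=v$, the wave being $U(\cdot,y)$. By (\ref{dot}), $c_\sigma(y,0,1)$ has the sign of
$$\int U_{yy}U_re^r\,dr=-a^2\int\varphi\varphi_re^r\,dr=\frac{a^2}2\int\varphi^2e^r\,dr>0.$$
By the implicit function theorem and periodicity in $y$, there are $\theta>0$ and a $C^2$ function $v(y,\sigma)$ such that, for small $\sigma\ge0$,
$$c(y,\sigma,v(y,\sigma))=1,\qquad1-C\sigma\le v(y,\sigma)\le1-\theta\sigma.$$
Let $\eta=\eta_\ep/C$ with $C$ large, let $y=\eta x_2/\ep$, and define
$$f^\ep(q,x)=\Phi\big(q;y,\eta^2,v(y,\eta^2)\big).$$
The bounds in (A) hold and $c^\ep\equiv1$. The function
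$$V=U\Big(\frac{x_1-(1-\theta\eta^2)t-1-C''l}{\ep},\,y\Big)$$
satisfies
$$\ep V_t-\ep^2\Delta V+f^\ep(V,x)=\big(v(y,\eta^2)-1+\theta\eta^2\big)U_r\le0,$$
so (\ref{below}) applies.

If $\eta_\ep\to0$, then $m^\ep=\frac12+O(E_\ep)$, and we conclude as in (ii) with $x_\ep=(2-\theta\eta^2/2)\mathbf e_1$. If $\eta_\ep$ is constant, (\ref{below}) gives $u^\ep(t\mathbf e_1,t)\to1$ for $t>1/(\theta\eta^2)$, although $u(t\mathbf e_1,t)\le d_o(0)<0$.
\end{proof}

\section{Velocities without a pointwise limit}

In this last section we drop (\ref{alpha}) and (\ref{conv}), so that $c^\ep$ may oscillate or concentrate. Define the travel time
$$\tau_\ep(x,y)=\inf\{t\ge0:y\in\cR_{c^\ep}(x,t)\}.$$
For a function $\tau$ on $\R^n\times\R^n$ and a set $A$ we write $\tau(x,A)=\inf_{y\in A}\tau(x,y)$.

\begin{thm}\label{iff}
Assume (\ref{bist}), (A) and $c^\ep\ge\rho>0$. For a continuous $\tau:\R^n\times\R^n\to[0,+\infty)$ and a sequence $\ep\to0$, the following are equivalent.
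\begin{description}
\item[(i)] $\tau_\ep\to\tau$ pointwise.
\item[(ii)] For every $g\in C(\R^n;[-1,1])$ with $\Omega^\pm_o\ne\emptyset$ we have, locally uniformly,
$$u^\ep(x,t)\longrightarrow\left\{\begin{array}{rl}
1&\mbox{if }0<t<\tau(x,\R^n\setminus\Omega_o^+),\\
-1&\mbox{if }t>\tau(x,\Omega_o^-).
\end{array}\right.$$
\end{description}
Every sequence $\ep\to0$ has a subsequence along which these properties hold for some $\tau$.
\end{thm}

\begin{proof}
The $\tau_\ep$ are distances with $|x-y|/C\le\tau_\ep(x,y)\le|x-y|/\rho$. So they are precompact for locally uniform convergence, which gives the last assertion.

Assume (i) and take $\mu=\sqrt{\eta_\ep}\vee\ep^{1/3}$ in Proposition \ref{key}. By (\ref{dot}) we have $|Dc^\ep|\le C\eta_\ep/\ep$, hence $\overline c_\delta-\underline c_\delta\le C\sqrt{\eta_\ep}$. The travel times of $\underline c_\delta$ and $\overline c_\delta$ therefore also converge to $\tau$ locally uniformly. Let $(x_\ep,t_\ep)\to(x,t)$ with $t>0$. If $t>\tau(x,y)$ for some $y\in\Omega_o^-$, Proposition \ref{key}(i) gives $u^\ep(x_\ep,t_\ep)\to-1$. If $u^\ep(x_\ep,t_\ep)\not\to1$, Proposition \ref{key}(ii) gives, along a subsequence, bounded points $y_\ep\notin A^+$ with $\tau(x,y_\ep)\le t+o(1)$. Their limit points lie outside $\Omega_o^+$, so $t\ge\tau(x,\R^n\setminus\Omega_o^+)$. This proves (ii).

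Assume (ii) and let $\tau'$ be the limit of a subsequence of $\tau_\ep$. Along this subsequence (ii) also holds with $\tau'$. Choose $g$ with $g(y)=-1$ and $g=1$ outside $B(y,r)$. Comparing the two descriptions of the limit we find
$$\tau'(x,B(y,r))\le\tau(x,y),\qquad\tau(x,B(y,r))\le\tau'(x,y).$$
Letting $r\to0$ we obtain $\tau'=\tau$.
\end{proof}

\begin{rem}
Condition (\ref{conv}) cannot be reduced to convergence off $\tilde\Gamma$. For $n\ge2$, take the cubic with $c^\ep=1+\frac12e^{-x_2^2/\ep}$. It satisfies (A), and $c^\ep\to1$ off $\{x_2=0\}$. Yet $\tau_\ep(x,y)=\frac23|x-y|$ on this hyperplane, so by Theorem \ref{iff} the front does not move with velocity one.
\end{rem}

\end{document}
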